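\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fj}{\mathfrak j}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The angle of analyticity for the Euler equations]{Conservation of the angle of analyticity for the Euler equations}
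\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Euler equations with data which, near the boundary, are analytic in the tangential variables and holomorphic in a sector of half-opening $\theta$ in the normal variable. In the half-space, and for $\theta<\pi/2$, Kukavica, Lombardo, and Sammartino obtained a solution with the angle $\theta-\beta t$ on a short time interval. We prove that the angle is in fact conserved. It is constant along each boundary trajectory for as long as the velocity is Lipschitz near that trajectory, and in two dimensions for as long as the velocity and the vorticity are bounded there. The result is local in space. It holds in every dimension, for curved analytic boundaries, and for every $\theta>0$, including sectors which wind around the boundary. We also bound the size of the domain of analyticity from below, and we show by examples that its shape and the exponential rate at which it shrinks cannot be improved.
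\end{abstract}
\maketitle

\noindent{\em Keywords}: Euler equations, analyticity, complex singularities

\noindent{\em Mathematics Subject Classification}: 35Q31, 35A20, 76B03

\section{Introduction}
In this paper, we study Euler flows whose normal radius of analyticity vanishes linearly at the wall. Such flows are holomorphic in a sector of the complex plane of the normal variable. We show that the opening of this sector is a constant of the motion.

The persistence of analyticity for the Euler equations goes back to Bardos, Benachour, and Zerner~\cite{BBZ,BB}, who transported the vorticity along complex characteristics. Local analyticity was propagated along trajectories by Alinhac and M\'etivier~\cite{AM} in the interior, and by Le~Bail~\cite{LeB} up to the boundary. Kukavica and Vicol~\cite{KV} bounded the radius from below in terms of the Lipschitz norm of the velocity; see also~\cite[Section~5]{KNVW}. At the boundary, these results concern data which extend analytically across the wall. Local Cauchy problems for the Euler equations in the complex domain, with data singular along a hyperplane, were studied by Uchikoshi~\cite{Uch}.

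Sectors arise in the inviscid limit problem~\cite{SC,KVW}, since a boundary layer is not uniformly analytic in the normal variable. For the Euler equations in the half-space, Kukavica, Lombardo, and Sammartino~\cite{KLS} considered data which are Sobolev regular away from the wall and analytic in a diamond with any angle $\theta<\pi/2$ at the wall. Their main theorem gives a solution analytic in the diamond of angle $\theta-\beta t$ for $t<\theta/2\beta$, where $\beta$ depends on the analytic norm of the datum. Recently, Ingimarson, Kukavica, and Sammartino~\cite{IKS} proved that conormal analyticity in all of $\R^3_+$ persists for as long as the solution stays in $H^r$, where $r\ge4$. Near the wall, their normal radius is comparable to $\tau(t)y$, where $y$ is the distance to the wall and $\tau$ is strictly decreasing, with a lower bound in terms of the $H^r$ norm. Thus, in both papers, the angle obtained at a positive time is smaller than the initial one.

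Three questions remain. The first is whether the sector really closes. The second is whether $\pi/2$, the angle beyond which the kernel $e^{-|\xi|y}$ of the Leray projector ceases to decay, is a true threshold. The third, raised in~\cite{KLS}, is what happens when the boundary is curved.

We answer all three. Near a boundary point, we use the complex domains
\[
 \frac{|x|+|y|}{r}+\frac{|\arg y|}{\theta}<1,
\]
which we call petals. Here $x$ is the tangential variable, and $y$ lies on the Riemann surface of the logarithm. We prove that a vorticity which is bounded and holomorphic in a petal remains so, along the boundary trajectory, in a petal with \emph{the same} $\theta$. Only the size $r$ decreases. Since the equations are reversible, the largest admissible angle is conserved. The angle $\theta$ is any positive number, the boundary is any analytic hypersurface, and nothing is assumed away from the trajectory. In two dimensions the result is global in time and applies to Yudovich solutions~\cite{Yud}.

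The mechanism is simple. The normal velocity vanishes at the wall, so that near a real boundary point the flow acts on $y$, to first order, as a real dilation. This does not change $\arg y$. The rate at which the sector rotates is proportional to the distance from the real boundary point, and a dilation of the petal absorbs such a rotation.

We now outline the proof, which has three steps. First, we propagate analyticity for a short time in a thin lens with a small angle at the wall. The given real solution supplies all the nonlocal information: the iterates are bounded in the complex domain and converge to this solution on the real one. This step shows that the trace of the velocity on the wall is analytic. Second, we recover the velocity from this trace and from the vorticity by solving a Cauchy problem in $y$. No kernel appears here, so there is no restriction on the angle, and a second iteration restores the full angle. Third, we apply both steps at smaller and smaller scales along the trajectory and show that the time steps exhaust the interval of existence.

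Several tools are borrowed. The complex characteristics come from~\cite{BBZ,BB}, the lens-shaped domains for elliptic problems from Morrey~\cite{Mor}, and the weighted Cauchy estimates from the method of Nagumo, see~\cite{Wal}. We deform the elliptic problem by a family of local translations, following the parameter trick of~\cite{Ang,EPS}. As in~\cite{KLS}, each iterate is defined implicitly by a linear transport equation.

\section{The set up and the main result}
Let $\Omega\subset\R^d$, where $d\ge2$, be a domain with real-analytic boundary and inward unit normal $n$. We consider a continuous field $u$ on $[0,T]\times\overline\Omega$ which satisfies
\begin{equation}\label{euler}
 \partial_tu+\dv(u\otimes u)+\nabla p=0,\qquad \dv u=0,\qquad u\cdot n|_{\partial\Omega}=0,
\end{equation}
where $p$ is a distribution. The vorticity $\omega=\curl u$ is the matrix $\omega_{ij}=\partial_iu_j-\partial_ju_i$. Let $\gamma\colon[0,T]\to\partial\Omega$ be a trajectory, so that $\dot\gamma=u(t,\gamma)$. We assume that, for some small $r_0\in(0,1)$ and a continuous function $L\ge1$,
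\begin{equation}\label{bdd}
 |u(t)|+|\omega(t)|\le L(t)\quad\text{in }\Omega\cap B(\gamma(t),r_0).
\end{equation}
At times we also assume that
\begin{equation}\label{lip}
 |\nabla u(t)|\le L(t)\quad\text{in }\Omega\cap B(\gamma(t),r_0).
\end{equation}
The equations and the analyticity of the boundary are only used in these balls.

For $a\in\partial\Omega$, let $\Phi_a(x,y)$ be the boundary coordinates centered at $a$, in which $y$ is the distance to $\partial\Omega$; see Section~\ref{sec:coord}. In the half-space, $\Phi_a$ is the translation by $a$. For $\theta,r>0$, the \emph{petal} is
\begin{equation}\label{petal}
 P_\theta(r)=\Bigl\{z=(x,y):\ \frac{|x|+|y|}{r}+\frac{|\arg y|}{\theta}<1\Bigr\},
\end{equation}
where $x\in\CC^{d-1}$ and $y$ belongs to the Riemann surface of the logarithm. A function $f$ on $\Omega$ \emph{extends to $P_\theta(r)$ at $a$} if $f\circ\Phi_a$ agrees, for real $x$ and $\arg y=0$, with a function holomorphic in $P_\theta(r)$. We denote the extension by $f(z)$. We write $f\in\cP_\theta(a)$ if $f$ has a bounded extension for some $r>0$, and we define the \emph{angle of analyticity} by
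\[
 \Theta(f,a)=\sup\{\theta>0:\ f\in\cP_\theta(a)\}\in[0,\infty],
\]
with $\sup\emptyset=0$. We can now state the conservation law.

\begin{theorem}\label{T1}
Let $\theta>0$. Assume \eqref{bdd} and, if $d\ge3$, also \eqref{lip}. If $\omega(t_0)\in\cP_\theta(\gamma(t_0))$ for some $t_0\in[0,T]$, then $u(t)$ and $\nabla u(t)$ belong to $\cP_\theta(\gamma(t))$ for all $t\in[0,T]$. In particular,
\[
 \Theta(\nabla u(t),\gamma(t))=\Theta(\omega(t),\gamma(t))=\Theta(\omega(0),\gamma(0)),\qquad 0\le t\le T.
\]
\end{theorem}

The second theorem bounds the speed at which complex singularities inside the sector approach the wall. Its first part does not require \eqref{lip} in any dimension.

\begin{theorem}\label{T2}
Let $\theta>0$ and assume \eqref{bdd}. Suppose that $\omega(0)$ extends to $P_\theta(r_0)$ at $\gamma(0)$, with $|\omega(0,z)|\le M$. If $d\ge3$, suppose also that $|\omega(0,z)-w_0|\le M|z|^\alpha$ there, for some $\alpha>0$ and a constant matrix $w_0$. Then $u(t)$ extends to $P_\theta(r(t))$ at $\gamma(t)$, with $|u|+r(t)|\nabla u|\le CL(t)$, where
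\begin{equation}\label{rad1}
 r(t)=\exp\Bigl(-C\exp\Bigl(C\int_0^tL\Bigr)\Bigr).
\end{equation}
If \eqref{lip} holds, one may take
\begin{equation}\label{rad2}
 r(t)=C^{-1}\exp\Bigl(-C\int_0^tL\Bigr).
\end{equation}
The constant $C$ depends only on $d,\theta,r_0,M,\alpha$, and on the boundary near the trajectory.
\end{theorem}

For a Yudovich solution in a bounded planar domain, $L$ may be taken constant, and \eqref{rad1} holds for all $t\ge0$. Our last theorem is set in the diamond spaces $H^m_{\theta,\mathrm D}$ of~\cite{KLS}, recalled in Section~\ref{sec:diamond}. The data of~\cite{KLS} are those in $H^m_{\theta,\mathrm D}\cap H^m(\R^d_+)$. They generate a unique classical solution in $H^m$, which is global when $d=2$.

\begin{theorem}\label{T3}
Let $0<\theta<\pi/2$, and let $m\ge3$ be an integer with $m>d/2+1$. Suppose that $u\in C([0,T];H^m(\R^d_+))$ solves \eqref{euler} and $u(0)\in H^m_{\theta,\mathrm D}$. Then $u(t)$ extends to $P_\theta(r(t))$ at every boundary point, with $r(t)$ given by \eqref{rad2} and $L=1+\|u\|_{L^\infty}+2\|\nabla u\|_{L^\infty}$. Moreover, for every $\theta'<\theta$ there is $h>0$ such that
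\[
 \sup_{0\le t\le T}|u(t,h\,\cdot)|^{\mathrm D}_{m,\theta'}<\infty .
\]
\end{theorem}

Thus the restriction on the time and the loss $\beta t$ in~\cite[Theorem~2.1]{KLS} both disappear once the diamond is allowed to shrink by a dilation. Section~\ref{sec:examples} shows why such a dilation is needed. We do not reprove the short-time bound of~\cite{KLS} on the undilated diamond.

\section{Function spaces}
We fix $\theta>0$ and set $q=2d$. The symbol $|\cdot|$ denotes the Euclidean norm of complex vectors and matrices, and $\|\cdot\|$ is the operator norm. Unless stated otherwise, positive constants $c$ and $C$ depend only on $d$, $\theta$, and the bounds for the charts below. We write $B_\rho^+=\{z\in\R^d:|z|<\rho,\ y>0\}$. A holomorphic function is called real if it is real at real points.

We use one consequence of Montel's theorem without further comment. A bounded family of holomorphic functions, which is weakly continuous in time at the real points of a connected domain, is continuous in time in the whole domain.

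\subsection{Boundary coordinates}\label{sec:coord}
Given $a\in\partial\Omega$, choose Cartesian coordinates centered at $a$ in which $\Omega$ lies locally above the graph of a function $\varphi$ with $\varphi(0)=0$ and $\nabla\varphi(0)=0$. Set
\[
 \Phi_a(x,y)=(x,\varphi(x))+y\,n(x,\varphi(x)).
\]
The chart is unique up to an orthogonal transformation of $x$, which preserves the petals. For $a$ in a compact set, these maps are holomorphic, with uniform bounds, in a fixed complex ball on which $\nabla\Phi_a$ is close to the orthogonal matrix $\nabla\Phi_a(0)$. If $a'=\Phi_a(\xi,0)$ with $\xi$ real and small, then
\begin{equation}\label{transition}
 \Phi_{a'}(x,y)=\Phi_a(\xi+\psi(x),y),\qquad|\psi(x)|\le2|x|,
\end{equation}
for a real holomorphic map $\psi$. Note that $y$ is unchanged.

Writing $\Phi=\Phi_a$ and $\Pi(z)w=\nabla\Phi(z)^Tw\,\nabla\Phi(z)$, we set
\[
 \fg=\nabla\Phi^T\nabla\Phi,\qquad \fj=\sqrt{\det\fg},\qquad \tilde u=(\nabla\Phi)^{-1}\,u\circ\Phi,\qquad\tilde\omega=\Pi\,(\omega\circ\Phi).
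\]
Then $\fg(0)=I$, $\fg_{dd}=1$, and $\fg_{id}=0$ for $i<d$. Moreover,
\begin{equation}\label{chart}
 \curl(\fg\tilde u)=\tilde\omega,\qquad\dv(\fj\tilde u)=0,\qquad\tilde u_d|_{y=0}=0 .
\end{equation}

\subsection{The lens and the flattened petal}
Let $\kappa_0$ be a small constant depending only on $d$, and let $\kappa=\min\{\kappa_0,\theta/2\}^2$. For $1/2\le\rho\le1$, we define the \emph{lens}
\[
 E_\rho=\{z\in\CC^d:\ \Re y>0,\ \delta_\rho(z)>0\},\qquad
 \delta_\rho(z)=\kappa(\rho-|\Re z|)-|\Im z|-\eta^2,\qquad \eta=\frac{\Im y}{\Re y}.
\]
Its set of real points is $B_\rho^+$, and $E_\rho\subset P_\theta(4)\cap\{|z|<1\}$. We fix $c_1\in(0,\min\{1,\theta\})$ such that $\delta_{1/2}\ge\kappa/4$ on the wedge
\[
 W=\{|x|<c_1,\ 0<|y|<c_1,\ |\arg y|<c_1\}.
\]

Next, let $\ep\in(0,1)$ be a small constant depending only on $d$ and $\theta$. For $0<\vartheta\le\theta$ and $0<\rho\le1$, the \emph{flattened petal} is $Q_\vartheta(\rho)=\{\sigma>0\}$, where
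\begin{equation}\label{weights}
 \ell=\frac{|x|+|y|/\ep}{\rho},\qquad\sigma=1-\ell-\frac{|\arg y|}{\vartheta},\qquad\sigma_0=1-\frac{|x|}{\rho}.
\end{equation}
We have $P_\vartheta(\ep\rho)\subset Q_\vartheta(\rho)\subset P_\vartheta(\rho)$.

\subsection{The diamond norms}\label{sec:diamond}
For $\theta<\pi/2$, let $D_\theta$ be the open quadrilateral with vertices $0$, $1\pm i\tan\theta$, and $1+\theta$. Let $\Gamma(\phi)$ be the broken line through $0$, $1+i\tan\phi$, and $1+\phi$. Following~\cite{KLS}, the space $H^m_{\theta,\mathrm D}$ consists of the functions which are holomorphic in $y\in D_\theta$ and for which
\[
 |f|^{\mathrm D}_{m,\theta}=\sum_{|\alpha|\le m}\sup_{0\le\phi<\theta}\Bigl(\int_{\Gamma(\phi)}\int_{\R^{d-1}}e^{\min\{\theta,\,1+\theta-\Re y\}|\xi|}\,|\widehat{\partial^\alpha f}(\xi,y)|^2\,d\xi\,|dy|\Bigr)^{1/2}
\]
is finite. The hat is the Fourier transform in $x$. For real $f$, the conjugate paths are controlled by reflection.

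\section{The analytic estimates}\label{sec:est}
This section collects the estimates for the system \eqref{chart} after a rescaling. They are proven in Section~\ref{sec:proofs}.

Let $G$ be a symmetric matrix, $F$ an antisymmetric matrix, and $J,f$ scalars, all real and holomorphic in the complex ball $|z|<4$. We assume that
\begin{equation}\label{coef}
 G_{dd}=1,\qquad G_{id}=0\ \ (i<d),\qquad |G-I|+|J-1|\le\kappa_0,\qquad |F|+|f|\le1 .
\end{equation}
Set
\[
 \cL V=(\curl(GV),\dv(JV)),\qquad \cL^\flat V=(\curl V,\dv V).
\]
Let $\mu$ be a number and $\varpi$ an antisymmetric matrix. The system $\cL V=(\mu\varpi+F,f)$ can be solved for the normal derivatives. Its $(d,j)$ components and the divergence equation give
\begin{equation}\label{normal}
 \partial_yV=\cA V+\cF+\mu G^{-1}b,\qquad b_j=\varpi_{dj},\qquad\cA=A_0+\sum_{j<d}A_j\partial_j .
\end{equation}
The matrices $A_0,\dots,A_{d-1}$ are real, holomorphic, and bounded in $|z|<3$, and $\cF$ is linear in $F$ and $f$ with coefficients of the same kind. It is important that $(G^{-1}b)_d=0$.

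We start with the real estimates. An antisymmetric matrix is \emph{closed} if it is closed as a $2$-form.

\begin{lemma}\label{L:real}
Let $1/2\le\rho\le2$.

{\rm(a)} There is a linear operator $S\colon L^q(B_\rho^+)\to W^{1,q}(B_\rho^+)$, with norm bounded in terms of $d$, such that $S\cL^\flat V=V$ whenever $V\in W^{1,q}$ vanishes on $|z|=\rho$ and $V_d|_{y=0}=0$.

{\rm(b)} There is a linear operator $K$, defined on closed $\zeta\in L^q(B_\rho^+)$, such that
\[
 \cL K\zeta=(\zeta,0),\qquad(K\zeta)_d|_{y=0}=0,\qquad\|K\zeta\|_{W^{1,r}}\le C\|\zeta\|_{L^r}\quad(r=2,q).
\]
After a dilation to $B_1^+$, it depends continuously on $\rho$, $G$, and $J$.

{\rm(c)} If $V$ is continuous on $\overline{B_2^+}$, $V_d|_{y=0}=0$, and $|V|+|\cL V|\le N$, then $\|V\|_{W^{1,q}(B_1^+)}\le CN$. If also $G(0)=I$ and $J(0)=1$, then $|V(z)-V(0)|\le CN|z|\log(2/|z|)$ in $B_1^+$.
\end{lemma}

The next proposition recovers the velocity in the lens with no loss of the domain.

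\begin{proposition}\label{P:lens}
Let $1/2\le\rho\le1$, and let $V\in W^{1,q}(B_\rho^+)$ satisfy $V_d|_{y=0}=0$. If $\cL V$ has a bounded holomorphic extension to $E_\rho$, then $V$ extends holomorphically to $E_\rho$, and
\[
 |V|+\delta_\rho^{1/2}|\nabla V|+(\delta_\rho+\eta^2)^{1/2}\Bigl|\frac{V_d}{y}\Bigr|\le C\Bigl(\|V\|_{W^{1,q}(B_\rho^+)}+\sup_{E_\rho}|\cL V|\Bigr).
\]
\end{proposition}

For large angles, we treat \eqref{normal} as a Cauchy problem in $y$.

\begin{proposition}\label{P:cauchy}
Let $h$ be bounded and holomorphic in $Q_\vartheta(\rho)$, where $\vartheta\le\theta$ and $\rho\le1$. The problem
\[
 \partial_yY=\cA Y+h,\qquad Y(x,0+)=0,
\]
has exactly one holomorphic solution in $Q_\vartheta(\rho)$ for which $(\sigma/\sigma_0)^{1/2}\partial_yY$ is bounded. It satisfies
\[
 \frac{|Y|}{|y|}+\frac{\sigma^{1/2}}{\ell}|\nabla_xY|+\frac1{\ell|y|}\Bigl|Y-\int_0^yh\,dy'\Bigr|\le C\sup|h| .
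\]
\end{proposition}

Together, the two propositions show that the velocity is analytic in the same angle as the vorticity.

\begin{proposition}\label{P:velocity}
There is $R_*>0$ with the following property. Let $a\in\partial\Omega$ and $R\le R_*$, and let $u$ be continuous, divergence-free, and tangent to the boundary in $\overline\Omega\cap B(a,2R)$. If $\curl u$ extends to $P_\theta(R)$ at $a$ with the bound $M$, then $u$ extends to $P_\theta(cR)$ at $a$, and there
\[
 |u|+R|\nabla u|\le C\Bigl(RM+\sup_{\Omega\cap B(a,2R)}|u|\Bigr).
\]
\end{proposition}

\section{The rescaled problem}\label{sec:model}
With summation over repeated indices, denote the stretching term by
\[
 (\nabla V\star\varpi)_{ij}=\partial_iV_k\,\varpi_{kj}+\partial_jV_k\,\varpi_{ik}.
\]
In this section, we are given a real solution of
\begin{align}
 &\partial_s\varpi+V\cdot\nabla\varpi+\nabla V\star\varpi=0,\label{m1}\\
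 &\cL V=(\mu\varpi+F,f),\qquad V_d|_{y=0}=0,\qquad V(s,0)=0\label{m2}
\end{align}
on $[0,s_*]\times B_2^+$. The coefficients satisfy \eqref{coef} and depend continuously on $s$, as does $\mu=\mu(s)\in(0,1]$. We assume that $V$ is continuous up to the boundary, that $\varpi$ is closed, and that
\begin{equation}\label{m3}
 |V|\le1,\qquad\mu|\varpi|\le1 .
\end{equation}
By Lemma~\ref{L:real}(c), $\|V(s)\|_{W^{1,q}(B_1^+)}\le C$, so that \eqref{m1} makes sense in distributions in $B_1^+$, the only place where we use it. By \eqref{m2}, $\varpi$ is weakly continuous in $s$. We write $\bar V(s,x)=V(s,x,0)$.

\begin{proposition}\label{P:model}
There is $\tau_0>0$ such that the following holds. Suppose that $s_*\le\tau_0$ and that $\varpi(0)$ extends to $P_\theta(4)$ with $|\varpi(0)|\le1$. Then $\varpi(s)$ and $V(s)$ extend holomorphically to a domain containing $P_\theta(c)$. If $0<\nu\le1$ and $z\in P_\theta(c\nu)$, then the backward characteristic of $V$ through $(s,z)$ stays in these domains and reaches a point $z_0\in P_\theta(\nu)$ at time $0$, and
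\begin{equation}\label{m4}
 |\varpi(s,z)-\cT_0(s)\varpi(0,z_0)|\le C\nu^{1/2}.
\end{equation}
Here $\cT_0$ is the fundamental matrix of a linear system $\dot w=\cN_0(s)w$ with
\begin{equation}\label{m5}
 \|\cN_0\|\le C\bigl(|\nabla_x\bar V|+|F|+|f|\bigr)\big|_{z=0}\le C .
\end{equation}
\end{proposition}

The proof occupies the rest of the section.

\subsection{Analyticity in a small angle}
\begin{lemma}\label{L:small}
Under the hypotheses of Proposition~\ref{P:model}, $\varpi(s)$ and $V(s)$ extend holomorphically to $W$, and $|\varpi|+|V|+|\nabla V|\le C$ there.
\end{lemma}

\begin{proof}
Let $\rho(s)=1-\beta s$, where $\beta$ is large, and let $\tau_0\le1/(2\beta)$. The constants below do not depend on $\beta$. We construct real, closed, holomorphic forms $\varpi^n(s)$ on $E_{\rho(s)}$, continuous in $s$, with $|\varpi^n|\le2$. We start from $\varpi^0(s)=\varpi(0)$. Given $\varpi^n$, we set on $B^+_{\rho(s)}$
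\[
 \zeta^n=\varpi^n-\varpi,\qquad V^n=V+\mu K\zeta^n .
\]
Then $\cL V^n=(\mu\varpi^n+F,f)$, and $\|V^n\|_{W^{1,q}}\le C$ by \eqref{m3}. Proposition~\ref{P:lens} extends $V^n$ to $E_{\rho(s)}$. The extension is continuous in $s$, and with $\delta=\delta_{\rho(s)}$ we have
\begin{equation}\label{s1}
 |V^n|+\delta^{1/2}|\nabla V^n|+(\delta+\eta^2)^{1/2}|V^n_d/y|\le C .
\end{equation}

\emph{Boundedness of the iterates.} Along a characteristic of $V^n$, we have $\dot\eta=(1+\eta^2)\Im(V^n_d/y)$. Hence $|\frac{d}{ds}\eta^2|\le C$ by \eqref{s1}, and
\[
 \dot\delta\le-\kappa\beta+C\le-\kappa\beta/2 .
\]
Thus $\delta$ increases along the backward characteristic through $(s,z)$, and at the time $s'<s$ it is at least $\kappa\beta(s-s')/2$. Since $|\dot y|\le C\delta^{-1/2}|y|$, the characteristic stays away from $y=0$. It therefore remains in the lenses down to the time $0$, and along it
\[
 \int_0^s|\nabla V^n|\,ds'\le C(s/\beta)^{1/2}\le C/\beta .
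\]
Define $\varpi^{n+1}(s)$ as the pull-back of $\varpi(0)$ by the backward flow. It is real, closed, and holomorphic, and it solves \eqref{m1} with $V^n$ in place of $V$. For large $\beta$, we get $|\varpi^{n+1}|\le e^{C/\beta}\le2$.

\emph{Convergence on the real domain.} On the cone $\{(s,z):z\in B^+_{\rho(s)}\}$, we have $\zeta^{n+1}(0)=0$ and
\[
 (\partial_s+V\cdot\nabla)\zeta^{n+1}=g:=-\mu K\zeta^n\cdot\nabla\varpi^{n+1}-\nabla V^n\star\zeta^{n+1}-\nabla K\zeta^n\star\mu\varpi .
\]
Let $w=\rho(s)-|z|$. At a real point, the lens contains the complex ball of radius $cw$ in $x$ and the disc of radius $cwy$ in $y$. The Cauchy estimate gives
\[
 |\nabla_x\varpi^{n+1}|+y|\partial_y\varpi^{n+1}|\le C/w .
\]
By Hardy's inequality on vertical segments, $\|(K\zeta^n)_d/y\|_{L^2}\le C\|\zeta^n\|_{L^2}$. Using also \eqref{m3} and \eqref{s1}, we obtain
\[
 \|wg\|_{L^2}\le C\bigl(\|\zeta^n\|_{L^2}+\|\zeta^{n+1}\|_{L^2}\bigr),
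\]
with all norms taken on $B^+_{\rho(s)}$.

Since $V\in L^\infty_sW^{1,q}$, $\zeta^{n+1}$ is bounded, and $g$ is locally integrable, the renormalization lemma of DiPerna and Lions~\cite{DL} gives $(\partial_s+V\cdot\nabla)|\zeta^{n+1}|^2=2\zeta^{n+1}\cdot g$. This holds across $s=0$ if $\zeta^{n+1}$ and $g$ are extended by zero. We test it with $w$. There are no lateral boundary terms, because $w$ vanishes on the sphere and $V_d$ tends to zero uniformly at the wall. As $\partial_sw=-\beta$, and $V$ and $\dv V$ are bounded, we get
\[
 (\beta-C)\int_0^{s_*}\|\zeta^{n+1}\|_{L^2}^2\,ds\le C\int_0^{s_*}\|\zeta^n\|_{L^2}^2\,ds .
\]
For large $\beta$, these integrals decay geometrically, so $\varpi^n(s)\to\varpi(s)$ in $L^2$ for almost every $s$. By Montel's theorem, $\varpi(s)$ extends to $E_{\rho(s)}$ with the bound $2$ for such $s$, and then for all $s$ by weak continuity. Proposition~\ref{P:lens} now gives the bounds for $V$ in $W$.
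\end{proof}

\subsection{Recovering the full angle}
\begin{proof}[Proof of Proposition~\ref{P:model}]
By Lemma~\ref{L:small}, the equations \eqref{m1}--\eqref{m2} hold in $W$. The trace $\bar V$ is real, holomorphic, and bounded in $|x|<c_1$, with $\bar V_d=0$ and $\bar V(s,0)=0$.

We first remove the normal derivatives from the stretching term. By \eqref{normal}, $\partial_yV_d=(\cA V+\cF)_d$. For $k<d$, the derivative $\partial_yV_k$ only occurs in the products $\partial_yV_k\,\varpi_{kj}$ with $j<d$, and
\[
 \partial_yV_k\,\varpi_{kj}=(\cA V+\cF)_k\,\varpi_{kj}+(G^{-1}b)_k\,\bigl(\curl(GV)-F\bigr)_{kj}.
\]
The last factor contains only tangential derivatives. Hence \eqref{m1} takes the form
\begin{equation}\label{f1}
 \partial_s\varpi+V\cdot\nabla\varpi=\cN[V]\varpi,
\end{equation}
where the entries of $\cN[V]$ are linear in $(V,\nabla_xV,F,f)$, with coefficients that are holomorphic and bounded in $|z|<3$. We set $\cN_0(s)=\cN[\bar V](s,0)$, which satisfies \eqref{m5}.

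\emph{The iteration.} Let $\beta$ be a new large constant. Let $\tau_0\le1/\beta$ and $\rho(s)=\frac12c_1e^{-\beta s}$, and use the weights \eqref{weights} with $\rho=\rho(s)$. We start from $\varpi^0(s)=\varpi(0)$. Suppose that $\varpi^n(s)$ is holomorphic in $Q_\theta(\rho(s))$, continuous in $s$, and bounded by $2$. Let $V^n=\bar V+Y^n$, where $Y^n$ is given by Proposition~\ref{P:cauchy} with
\[
 h=\cA\bar V+\cF+\mu G^{-1}b^n,\qquad b^n_j=\varpi^n_{dj}.
\]
The series in Section~\ref{sec:cauchy} shows that $V^n$ is continuous in $s$. The component $h_d$ does not involve $b^n$. It is real, holomorphic, and bounded in the full ball $|z|<3c_1/4$, so it differs from the real number $h_d(s,0)$ by at most $C\ell$. Proposition~\ref{P:cauchy} thus gives
\begin{equation}\label{f2}
\begin{gathered}
 |V^n|\le C(|x|+|y|),\qquad|V_d^n|\le C|y|,\qquad|\Im(V^n_d/y)|\le C\ell,\\
 \|\cN[V^n]-\cN_0\|\le C\ell\sigma^{-1/2}.
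\end{gathered}
\end{equation}

Along a characteristic of $V^n$, it follows that $|\dot\ell-\beta\ell|\le C\ell$ and $|\frac d{ds}\arg y|\le C\ell$. For large $\beta$, we deduce that
\begin{equation}\label{f3}
 \frac d{ds}\Bigl(\frac{\ell}{\nu}+\frac{|\arg y|}{\vartheta}\Bigr)\ge\frac{\beta\ell}2,\qquad0<\nu\le1,\quad\vartheta\in\{c_1/2,\theta\}.
\end{equation}
This is the inequality by which the dilation of the petal absorbs the rotation of the sector. By \eqref{f3} and $|\dot y|\le C|y|$, backward characteristics remain in $Q_\vartheta(\rho(\cdot))$, for both values of $\vartheta$. Along them, $\ell$ changes at most by the factor $e^2$. On the characteristic through $(s,z)$, we therefore have $\sigma\ge c\beta\ell(s,z)(s-s')$ at the time $s'$, and
\begin{equation}\label{f4}
 \int_0^s\ell\sigma^{-1/2}\,ds'\le\frac C\beta\,\ell(s,z)^{1/2},
\end{equation}
again for both values of $\vartheta$.

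We define $\varpi^{n+1}$ by solving \eqref{f1} along the characteristics, with $V^n$ in place of $V$ and with the datum $\varpi(0)$. Let $z_0$ be the foot of the characteristic through $(s,z)$. By \eqref{m5}, \eqref{f2}, \eqref{f4}, and Gronwall's lemma,
\begin{equation}\label{f5}
 |\varpi^{n+1}|\le e^{C/\beta}\le2,\qquad|\varpi^{n+1}(s,z)-\cT_0(s)\varpi(0,z_0)|\le C\ell(s,z)^{1/2}.
\end{equation}

\emph{Convergence.} We compare the iterates with the given solution in the narrow petals $Q_{c_1/2}(\rho(s))\subset W$. Let $e_n$ be the supremum of $|\varpi^n-\varpi|$ over these sets. There, Lemma~\ref{L:small} and the Cauchy estimate give $|\nabla_x\varpi|+|y\partial_y\varpi|\le C$. By \eqref{normal}, $V^n-V$ solves the problem of Proposition~\ref{P:cauchy} with $\vartheta=c_1/2$ and $h=\mu G^{-1}(b^n-b)$, and it lies in the uniqueness class. Hence
\[
 |V^n-V|\le C|y|e_n,\qquad|\nabla_x(V^n-V)|\le C\ell\sigma^{-1/2}e_n .
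\]
Now,
\[
 \bigl(\partial_s+V^n\cdot\nabla-\cN[V^n]\bigr)(\varpi^{n+1}-\varpi)=(\cN[V^n]-\cN[V])\varpi-(V^n-V)\cdot\nabla\varpi .
\]
The right side is at most $C(1+\ell\sigma^{-1/2})e_n$. By \eqref{f4}, we get $e_{n+1}\le Ce_n/\beta\le e_n/2$. By Vitali's theorem, $\varpi^n(s)$ converges in all of $Q_\theta(\rho(s))$ to an extension of $\varpi(s)$ which is bounded by $2$.

Apply one step of the iteration to this extension. The result coincides with $(V,\varpi)$ in the narrow petals, by the estimates above with $e_n=0$. So $V$ extends to $Q_\theta(\rho(s))$, and \eqref{f3} and \eqref{f5} hold for the solution itself. Finally, let $c=\ep c_1/(2e)$ and $z\in P_\theta(c\nu)$. Then $\ell/\nu+|\arg y|/\theta<1$ at $(s,z)$, and by \eqref{f3} also at $(0,z_0)$. Thus $z_0\in P_\theta(\nu)$, and \eqref{f5} gives \eqref{m4}.
\end{proof}

\section{Euler equations}
\subsection{One step along the trajectory}
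We return to \eqref{euler} and \eqref{bdd}. We decrease $R_*$ when necessary and set $R_0=\min\{R_*,r_0/4\}$. Extensions at the time $t$ are always taken at the point $\gamma(t)$.

\begin{proposition}\label{P:step}
There are $\tau,c\in(0,1)$ with the following property. Let $R\le R_0$, and let $\Lambda$ be a continuous function on $[t_0,t_1]\subset[0,T]$ such that
\begin{equation}\label{Lambda}
 |u(t)|+|\omega(t)|+R^{-1}|u(t)-u(t,\gamma(t))|\le\Lambda(t)\quad\text{in }\Omega\cap B(\gamma(t),R).
\end{equation}
Suppose that $\omega(t_0)$ extends to $P_\theta(R)$ with a bound $M>0$, and that $\int_{t_0}^{t_1}(M+\Lambda)\le\tau$. Then $\omega(t)$ extends to $P_\theta(cR)$ for $t\in[t_0,t_1]$. There are linear maps $\cT(t)$ on antisymmetric matrices, with $\|\cT(t)^{\pm1}\|\le2$, such that for every $\nu\in(0,1]$ and $z\in P_\theta(c\nu R)$ there is $z_0\in P_\theta(\nu R)$ with
\begin{equation}\label{step}
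 |\omega(t,z)-\cT(t)\omega(t_0,z_0)|\le\nu^{1/2}M .
\end{equation}
If $d=2$, then also $\omega(t,z)=\omega(t_0,z_0)$. If \eqref{lip} holds, then $\|\cT(t)\|\le\exp(C\int_{t_0}^tL)$.
\end{proposition}

\begin{proof}
We use the chart $\Phi=\Phi_{\gamma(t_0)}$. In it, $\gamma(t)=\Phi(\xi(t),0)$, where $|\xi(t)|\le\int_{t_0}^t|\dot\gamma|\le\tau$. Set
\[
 v(t)=(\dot\xi(t),0)=\tilde u(t,\xi(t),0),\qquad\hat z=(\xi(t),0)+\frac R4z,\qquad \Xi=C_*(M+\Lambda),\qquad s=\int_{t_0}^t\Xi,
\]
where $C_*$ is a large constant. Define
\[
 V(s,z)=\frac{4\,(\tilde u(t,\hat z)-v(t))}{R\,\Xi(t)},\qquad\varpi(s,z)=\frac{\tilde\omega(t,\hat z)}{2M},\qquad\mu=\frac{2M}{\Xi}.
\]
By \eqref{chart}, the equations \eqref{m2} hold with
\[
 G=\fg(\hat z),\qquad J=\fj(\hat z),\qquad F=-\Xi^{-1}\curl(\fg v)(\hat z),\qquad f=-\Xi^{-1}\dv(\fj v)(\hat z).
\]
We choose first $C_*$ large, and then $\tau$ and $R_*$ small. By \eqref{Lambda}, the conditions \eqref{coef} and \eqref{m3} hold, $s\le\tau_0$, and $|\varpi(0)|\le1$ in $P_\theta(4)$.

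Since $u$ is locally in $L^\infty_tW^{1,q}$, the curl of \eqref{euler} gives
\begin{equation}\label{vort}
 \partial_t\omega+u\cdot\nabla\omega+\nabla u\star\omega=0 .
\end{equation}
This says that the $2$-form $\omega$ is transported by $u$, so it has the same form for $(\tilde u,\tilde\omega)$. In the variables $(s,z)$ it becomes \eqref{m1}. Thus Proposition~\ref{P:model} applies.

Set $\cT(t)=\Pi(\xi(t),0)^{-1}\cT_0(s)\Pi(0)$. As $\Pi(0)$ is an isometry,
\[
 \|\cT(t)^{\pm1}\|\le\exp\Bigl(C|\xi(t)|+\int_0^s\|\cN_0\|\Bigr).
\]
This is at most $2$ for small $\tau$. Under \eqref{lip}, the bound \eqref{m5} gives $\|\cN_0\|\le CL/\Xi$, and the last assertion follows since $ds=\Xi\,dt$.

To obtain \eqref{step}, we multiply \eqref{m4} by $2M$ and return to Cartesian components. For $|z|\le\nu$, replacing $\Pi(\hat z)$ by $\Pi(\xi,0)$ produces an error of at most $C\nu M$. By \eqref{transition}, passing to the chart at $\gamma(t)$ costs a factor $2$ in the size of the petal and does not affect its angle. This gives \eqref{step} with an additional constant $C\ge1$ on the right side. We remove it by replacing $\nu$ with $\nu/C^2$ and decreasing $c$. If $d=2$, then $\nabla u\star\omega=0$, and so $\omega$ is constant along the complex characteristics.
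\end{proof}

\subsection{Conclusion of the proofs of Theorems~\ref{T1} and~\ref{T2}}
Here constants may also depend on $r_0$, $M$, and $\alpha$. We apply Lemma~\ref{L:real}(c) to $\tilde u(t,R_0z/4)$ in the chart at $\gamma(t)$. It shows that \eqref{Lambda} holds with
\begin{equation}\label{choice}
 \Lambda=CL\log(2/R),\qquad\text{and with}\quad\Lambda=CL\quad\text{under \eqref{lip}.}
\end{equation}
We construct times $t_k$, radii $R_k$, and numbers $M_k$, starting from $t_0=0$ and $R_0$, such that $\omega(t_k)$ extends to $P_\theta(R_k)$ with the bound $M_k$. Let $\Lambda_k$ be given by \eqref{choice} with $R=R_k$. We always take for $t_{k+1}$ the largest $t\le T$ for which $\int_{t_k}^t(M_k+\Lambda_k)\le\tau$, and we denote by $\cT_k(t)$ the maps from Proposition~\ref{P:step} on $[t_k,t_{k+1}]$.

\begin{proof}[Proof of Theorem~\ref{T2}]
If $d=2$, we may take $M_k=M$ and $R_k=c^kR_0$.

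If $d\ge3$, we may assume that $\alpha\le1/2$, and we set
\[
 w_{k+1}=\cT_k(t_{k+1})w_k,\qquad M_k=2M+2|w_k|,\qquad R_{k+1}=8^{-1/\alpha}cR_k .
\]
We claim that
\begin{equation}\label{holder}
 |\omega(t_k)-w_k|\le\tfrac12M_k\nu^\alpha\quad\text{in }P_\theta(\nu R_k),\qquad0<\nu\le1 .
\end{equation}
This holds for $k=0$. If it holds for $k$, then $|\omega(t_k)|\le M_k$ in $P_\theta(R_k)$, and \eqref{step} gives
\begin{equation}\label{holder2}
 |\omega(t)-\cT_k(t)w_k|\le2M_k\nu^\alpha\quad\text{in }P_\theta(c\nu R_k),\qquad t_k\le t\le t_{k+1}.
\end{equation}
Since $M_k\le2M_{k+1}$, this implies \eqref{holder} for $k+1$. Next, we evaluate \eqref{holder2} at real points and let $\nu\to0$. We get $|\cT_k(t)w_k|\le L(t)$, and hence $M_k\le2M+4L(t)$ on $[t_k,t_{k+1}]$.

In both cases, $R_k$ is a geometric sequence and $M_k\le CL(t)$ on $[t_k,t_{k+1}]$. If $t_k<T$, then \eqref{choice} gives
\[
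 \tau\le C(j+1)\int_{t_j}^{t_{j+1}}L,\qquad j<k,
\]
and under \eqref{lip} the factor $j+1$ is absent. Dividing by this factor and summing, we obtain
\[
 \log(k+1)\le C\int_0^{t_k}L,\qquad\text{and}\quad k\le C\int_0^{t_k}L\quad\text{under \eqref{lip}.}
\]
In particular, the time $T$ is reached after finitely many steps. For $t\in[t_k,t_{k+1}]$, we have $|\omega(t)|\le3M_k\le CL(t)$ in $P_\theta(cR_k)$. Proposition~\ref{P:velocity} and the bounds on $k$ now give the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The equations are invariant under time translations and under $u(t)\mapsto-u(-t)$. So it suffices to propagate the hypothesis forward from the time $0$. Decreasing $r_0$, we may assume that $|\omega(0)|\le M$ in $P_\theta(r_0)$. If $d=2$, we apply Theorem~\ref{T2}. If $d\ge3$, we use \eqref{step} with $\nu=4^{-k}$. It allows us to take $M_0=M$ and
\[
 R_{k+1}=4^{-k}cR_k,\qquad M_{k+1}=(1+2^{-k})\exp\Bigl(C\int_{t_k}^{t_{k+1}}L\Bigr)M_k .
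\]
Then $M_k\le e^2M\exp(C\int_0^TL)$, and $\Lambda_k=CL$ does not depend on $k$. Hence $T$ is reached after finitely many steps, and $\omega(t)\in\cP_\theta(\gamma(t))$ for all $t$. Proposition~\ref{P:velocity} gives the same for $u(t)$ and $\nabla u(t)$.
\end{proof}

\subsection{Optimality}\label{sec:examples}
The following explicit solutions are set in the half-space. They do not decay at infinity, which is irrelevant for Theorems~\ref{T1} and~\ref{T2}. Those with $p=0$ are variants of the shear flows of DiPerna and Majda~\cite{DM}.

\emph{The size of the petal must shrink.} Let $g$ be smooth and compactly supported, zero on $[0,1]$, and not analytic at $1$. Then
\[
 u=\bigl(x+e^{-t}g(e^ty),\,-y\bigr),\qquad p=-(x^2+y^2)/2,
\]
solves \eqref{euler} and satisfies \eqref{bdd}--\eqref{lip} with $\gamma=0$ and a constant $L$. It is not analytic at $y=e^{-t}$. So no fixed diamond persists, and \eqref{rad2} is optimal up to the value of $C$.

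\emph{The sides of the petal must bend.} Let $\theta<\pi/2$. Let $g$ be real and holomorphic in the sector $|\arg y|<\theta$, smooth up to its boundary, with $g(0)=0$, and with no continuation across any point of that boundary. Consider
\[
 u=\bigl(e^{x_1},\,g(y(1+te^{x_1})),\,-ye^{x_1}\bigr),\qquad p=-e^{2x_1}/2 .
\]
The datum is holomorphic in the whole sector for every complex $x$. For $t>0$, the solution is singular where $|\arg y+\arg(1+te^{x_1})|=\theta$. So a loss of angle proportional to $|x|$, as in \eqref{petal}, does occur. On a fixed strip in $x$, the angle decreases linearly for small $t$, in agreement with the loss $\beta t$ in~\cite{KLS}. Similarly, for
\[
 u=\bigl(-y,\,g(y(1+x_1+ty)),\,0\bigr),\qquad p=0,
\]
the singular set over $x=0$ is $|\arg y+\arg(1+ty)|=\theta$. It is straight at $t=0$ and shows a loss proportional to $|y|$ for $t>0$.

\emph{Boundedness cannot be omitted from the definition of $\Theta$.} For any $\theta>0$, let $g(y)=\exp(-y^{-\pi/(2\theta)})$ and
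\[
 u=\Bigl(g(y),\,\frac1{1+(x_1-tg(y))^2},\,0\Bigr),\qquad p=0 .
\]
The datum is holomorphic in petals of every angle, while $\Theta(\nabla u(0),0)=\theta$. For $t>0$, the solution has poles at the points where $x_1=0$ and $g(y)=\pm i/t$. They accumulate at $y=0$ with $|\arg y|\to\theta$. So along the trajectory of the origin there is no extension, bounded or not, to a petal of a larger angle.

\section{Proofs of the analytic estimates}\label{sec:proofs}
\subsection{The real estimates: proof of Lemma~\ref{L:real}}
We reflect vector fields across $y=0$ so that the tangential components are even and the normal one is odd. Accordingly, scalars and the entries $\zeta_{ij}$ with $i,j<d$ are extended evenly, and the entries $\zeta_{dj}$ oddly. Let $\mathcal E$ be the fundamental solution of the Laplacian.

(a) Reflect $(\zeta,k)$, extend it by zero, and set $S(\zeta,k)_j=\partial_i\mathcal E*\zeta_{ij}+\partial_j\mathcal E*k$. This operator is bounded by the Calder\'on--Zygmund theorem. For $V$ as in the statement, the extension is compactly supported and belongs to $W^{1,q}(\R^d)$. The identity $S\cL^\flat V=V$ then follows from $\Delta V_j=\partial_i(\curl V)_{ij}+\partial_j\dv V$.

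(b) We use the following result from~\cite[Section~4]{IL}. On a bounded convex domain there is a linear operator, bounded from $L^r$ to $W^{1,r}$ for all $1<r<\infty$, which assigns a primitive to each closed form. We transfer it from the unit ball and half-ball by dilations.

The reflection of $\zeta$ is closed in the full ball. Indeed, it is the curl of the reflection of a primitive in $B_\rho^+$, because the curl contains no normal derivative of the normal component. Take its primitive in the full ball and average it with its mirror image. This gives a field $U$, linear in $\zeta$, such that $\curl U=\zeta$, $U_d|_{y=0}=0$, and $\|U\|_{W^{1,r}}\le C\|\zeta\|_{L^r}$.

We seek $K\zeta=G^{-1}(U+\nabla\mathcal E*k)$, with $k$ reflected and extended by zero. The curl equation and the boundary condition hold for every $k$. The divergence equation reads
\[
 k+\dv\bigl((JG^{-1}-I)\nabla\mathcal E*k\bigr)=-\dv(JG^{-1}U)\quad\text{in }B_\rho^+ .
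\]
For small $\kappa_0$, it is solved by a Neumann series, which converges in both $L^2$ and $L^q$ and depends continuously on the parameters.

(c) In $B_2^+$, the field $G(V-K\curl(GV))$ is the gradient of a $C^1$ function $\psi$ with $\dv(JG^{-1}\nabla\psi)\in L^\infty$ and $\partial_y\psi|_{y=0}=0$. By the local $L^q$ regularity for the Neumann problem with smooth coefficients~\cite{ADN}, we have $\psi\in W^{2,q}(B_{3/2}^+)$, and so $V\in W^{1,q}(B_{3/2}^+)$. Let $\chi$ be a cutoff equal to $1$ for $|z|\le1$ and supported in $|z|<3/2$. By~(a),
\[
 \chi V=S\bigl(\cL(\chi V)+(\cL^\flat-\cL)(\chi V)\bigr).
\]
The second term is absorbed for small $\kappa_0$, which gives the first bound.

If $G(0)=I$ and $J(0)=1$, the argument of $S$ is bounded at $z'$ by $CN+C|z'|\,|\nabla(\chi V)(z')|$. We integrate this against $|\nabla\mathcal E(z-z')-\nabla\mathcal E(-z')|$, separately over $|z'|<2|z|$ and $|z'|>2|z|$. In the second region this kernel is at most $C|z||z'|^{-d}$. The first term contributes $CN|z|\log(2/|z|)$. The second contributes $CN|z|$, by H\"older's inequality and $q>d$. \qed

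\subsection{The estimate in the lens: proof of Proposition~\ref{P:lens}}
Let $h=\cL V$ and $\delta=\delta_\rho$, and let $N$ be the sum of the two norms in the statement.

\emph{The deformation.} Fix $z_0=(x_0,y_0)\in B_\rho^+$ and set $\rho_0=\rho-|z_0|$. For $\lambda=(\lambda',\lambda_d)\in\CC^d$ and $z\in B_\rho^+$, let
\[
 \phi_\lambda(z)=z+\chi(z)\bigl(\lambda',\psi(y)\lambda_d\bigr),\qquad\chi(z)=\min\Bigl\{1,\frac{\rho-|z|}{\rho_0}\Bigr\},\qquad\psi(y)=\min\Bigl\{1,\frac y{y_0}\Bigr\}.
\]
Then $\phi_\lambda(z_0)=z_0+\lambda$. Let $\cO$ be the open set of $\lambda$ for which $|\Re\lambda_d|<\kappa y_0$ and
\[
 e(\lambda):=\kappa\rho_0-|\Re\lambda|-|\Im\lambda|-\frac{(\Im\lambda_d)^2}{(y_0-|\Re\lambda_d|)^2}>0 .
\]
It is preserved when $\Re\lambda$ or $\Im\lambda$ is multiplied by a number in $[0,1]$. For $\lambda\in\cO$, the real part of the last component of $\phi_\lambda$ is at least $\psi(y)(y_0-|\Re\lambda_d|)>0$. Using $\rho-|z|\ge\chi\rho_0$ and $\chi^2\le\chi$, we get
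\[
 \delta(\phi_\lambda(z))\ge\chi(z)e(\lambda)>0,\qquad|\nabla\phi_\lambda-I|\le\frac{|\lambda|}{\rho_0}+\frac{|\lambda_d|}{y_0}\le3\sqrt\kappa\le3\kappa_0 .
\]
In particular, $\phi_\lambda(B_\rho^+)\subset E_\rho$.

Let $\cL_\lambda$ be obtained from $\cL$, written in non-divergence form, by composing the coefficients with $\phi_\lambda$ and replacing $\nabla$ by $(\nabla\phi_\lambda)^{-T}\nabla$. As an operator from $W^{1,q}$ to $L^q$, it is holomorphic in $\lambda$. The norm of $\cL_\lambda-\cL^\flat$ is at most $\kappa_0$ times a constant depending only on $d$. Also, $h\circ\phi_\lambda$ is bounded and pointwise holomorphic in $\lambda$, hence holomorphic with values in $L^q$. For small $\kappa_0$, the formula
\[
 V_\lambda=V+\bigl(I+S(\cL_\lambda-\cL^\flat)\bigr)^{-1}S\bigl(h\circ\phi_\lambda-\cL_\lambda V\bigr)
\]
therefore defines a holomorphic map $\cO\to W^{1,q}(B_\rho^+)\subset C(\overline{B_\rho^+})$, with $\|V_\lambda\|_{W^{1,q}}\le CN$.

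For real $\lambda$, the map $\phi_\lambda$ is bi-Lipschitz, fixes the points of the sphere, and preserves the wall. Thus Lemma~\ref{L:real}(a) applies to $V\circ\phi_\lambda-V$. Since $\cL_\lambda(V\circ\phi_\lambda)=h\circ\phi_\lambda$, we conclude that $V_\lambda=V\circ\phi_\lambda$ for real $\lambda$.

\emph{The extension.} The function $z_0+\lambda\mapsto V_\lambda(z_0)$ extends $V$ holomorphically to $z_0+\cO$. As $z_0$ varies, these sets cover $E_\rho$, because $e(\lambda)=\delta(z_0+\lambda)$ for purely imaginary $\lambda$. The intersection of two of them is preserved when the imaginary part is contracted, so each of its components contains an open set of real points. Hence the extensions agree, and they define $V$ in $E_\rho$. By the identity theorem, $V_\lambda=V\circ\phi_\lambda$ for all $\lambda\in\cO$.

\emph{The bounds.} We already have $|V|\le CN$. Write a point of $E_\rho$ as $z=z_0+\lambda$ with $\lambda$ purely imaginary, and let $j<d$. The set $\cO$ contains the disc of radius $\delta(z)/2$ around $\lambda$ in the variable $\lambda_j$. Consider
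\[
 g=\partial_{\lambda_j}V_\lambda=\chi\,(\partial_jV)\circ\phi_\lambda .
\]
The Cauchy estimate gives $\|g\|_{W^{1,q}}\le CN/\delta(z)$, and the chain rule gives $\|g\|_{L^q}\le C\|\nabla V_\lambda\|_{L^q}\le CN$. As $q=2d$, the Gagliardo--Nirenberg inequality yields
\[
 |\partial_jV(z)|=|g(z_0)|\le C\|g\|_{L^q}^{1/2}\|g\|_{W^{1,q}}^{1/2}\le CN\delta(z)^{-1/2}.
\]
Solving $\cL V=h$ for $\partial_yV$ as in \eqref{normal}, we get the same bound for $\nabla V$.

Finally, we integrate $\partial_yV_d$ from $0$ to $\Re y$, and then vertically to $y$. On the first segment, $\delta\ge\delta(z)+\eta^2$. In particular, the limit $V_d(x,0+)$ exists and is holomorphic in the convex set $|\Im x|<\kappa(\rho-|\Re x|)$. It vanishes for real $x$, and hence identically. At the point $(1+i\eta')\Re y$ of the second segment, $\delta\ge\eta^2-\eta'^2$. Therefore,
\[
 |V_d(z)|\le CN\Re y\,\Bigl((\delta(z)+\eta^2)^{-1/2}+\frac\pi2\Bigr).
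\]
Since $\delta(z)+\eta^2\le1$, this completes the proof. \qed

\subsection{The Cauchy problem: proof of Proposition~\ref{P:cauchy}}\label{sec:cauchy}
For $g$ holomorphic in $Q_\vartheta(\rho)$, set $\|g\|_*=\sup(\sigma/\sigma_0)^{1/2}|g|$, and suppose that this is finite. For fixed $x$, the slice of $Q_\vartheta(\rho)$ is convex in the coordinates $(|y|,\arg y)$, hence simply connected. Also, $g$ is bounded when $|y|$ and $\arg y$ are small. So $\mathcal Ig=\int_0^yg\,dy'$ is well defined and holomorphic. We compute it along the spiral
\[
 y_s=s|y|e^{is\arg y},\qquad0<s\le1 .
\]
On this path, $|dy_s/ds|\le(1+\theta)|y|$, the weight $\ell$ is increasing, and $\sigma(x,y_s)=(1-s)\sigma_0+s\sigma$. It follows that
\[
 |\mathcal Ig|\le(1+\theta)|y|\,\|g\|_*\int_0^1(1-s)^{-1/2}\,ds\le C|y|\,\|g\|_* .
\]
The Cauchy estimate on the ball of radius $\rho\sigma/2$ in $x$ gives $|\nabla_xg|\le C\rho^{-1}\sigma_0^{1/2}\sigma^{-3/2}\|g\|_*$. Moreover,
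\[
 \int_0^1\bigl((1-s)\sigma_0+s\sigma\bigr)^{-3/2}\,ds\le\frac2{\sigma_0\sigma^{1/2}},\qquad\ell\sigma_0-\frac{|y|}{\ep\rho}=\frac{|x|}\rho(1-\ell)\ge0 .
\]
Combining these, we get
\begin{equation}\label{nagumo}
 |\mathcal Ig|+|\nabla_x\mathcal Ig|\le\frac{C|y|}{\rho\sigma_0}\Bigl(\frac{\sigma_0}\sigma\Bigr)^{1/2}\|g\|_*\le C\ep\ell\Bigl(\frac{\sigma_0}\sigma\Bigr)^{1/2}\|g\|_*,
\end{equation}
where $C$ does not depend on $\ep$, $\rho$, or $\vartheta$. We fix $\ep$ so that $\|\cA\mathcal Ig\|_*\le\frac12\|g\|_*$.

The problem is equivalent to $g=h+\cA\mathcal Ig$ for $g=\partial_yY$. Its unique solution is $g=\sum_{k\ge0}(\cA\mathcal I)^kh$, and $\|g\|_*\le2\sup|h|$. The bounds for $Y=\mathcal Ig$ and $\nabla_xY$ follow. The last bound follows by integrating \eqref{nagumo} along the spiral, since $Y-\mathcal Ih=\mathcal I\cA\mathcal Ig$. The terms of the series do not depend on $\rho$ or $\vartheta$, and they are continuous in any parameter on which $\cA$ and $h$ depend continuously and boundedly. \qed

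\subsection{Proof of Proposition~\ref{P:velocity}}
Let $V(z)=(4/R)\tilde u(Rz/4)$ in the chart at $a$, and let $G$, $J$, and $\varpi$ be the values of $\fg$, $\fj$, and $\tilde\omega$ at $Rz/4$. For small $R_*$, the conditions \eqref{coef} hold with $F=0$ and $f=0$, and $\cL V=(\varpi,0)$. Set $N=M+R^{-1}\sup|u|$. Since $B_2^+\subset P_\theta(4)$, Lemma~\ref{L:real}(c) and Proposition~\ref{P:lens} show that $|V|+|\nabla V|\le CN$ in $W$. In particular, the trace $\bar V$ is holomorphic and bounded by $CN$ in $|x|<c_1$.

We apply Proposition~\ref{P:cauchy} with $\vartheta=\theta$, $\rho=c_1/2$, and $h=\cA\bar V+G^{-1}b$. By \eqref{normal} and the uniqueness in $Q_{c_1/2}(\rho)$, the function $\bar V+Y$ extends $V$. On the subset $Q_\theta(\rho/2)$ we have $\sigma\ge\ell$, so that $|V|+|\nabla_xV|\le CN$ there. The same bound for $\partial_yV$ follows from \eqref{normal}. Scaling back gives the result. \qed

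\section{The analytic-Sobolev estimate in the half-space}
In this section we prove Theorem~\ref{T3}.

\subsection{Bounded extension}
On the rays $y=se^{i\phi}$, with $0<s<1$ and $|\phi|<\theta$, the diamond norm controls $e^{\theta|\xi|/2}\widehat{\partial^\alpha u}(0)$ in $L^2$ for $|\alpha|\le m$, uniformly in $\phi$. By the Sobolev inequality on each ray, the derivatives of $u(0)$ of order at most $m-1$ are bounded in $\Sigma(\theta/4,\theta)$, where
\[
 \Sigma(r,\phi)=\{|\Im x|<r,\ 0<|y|<r,\ |\arg y|<\phi\}.
\]
This set is convex and $m\ge3$, so $\omega(0)$ is Lipschitz there. Theorem~\ref{T2} thus applies to every boundary trajectory, with uniform constants, and gives the first assertion. The extensions at different boundary points agree, since the intersection of two petals is connected and contains real points.

\subsection{Square integrability}
From now on, constants may depend on $u$ and $T$. Let $\mathfrak m$ be the Lebesgue measure on $\CC^d$ multiplied by $|y|^{-1}$. For $\varrho\in\{2,\infty\}$, we write $g\in\cH^\varrho$ if for every $\phi<\theta$ there is $r>0$ such that $g(t)$ is holomorphic in $\Sigma(r,\phi)$ and bounded in $L^\varrho(\Sigma(r,\phi),\mathfrak m)$, uniformly in $t\le T$. Both classes are preserved by $\nabla_x$ and by multiplication with elements of $\cH^\infty$. We have shown that $u,\nabla u\in\cH^\infty$. By Plancherel's theorem and polar coordinates, $\partial^\alpha u(0)\in\cH^2$ for $|\alpha|\le m$.

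We need two facts. First, let $g$ be holomorphic in the sector $\{|y|<r,\ |\arg y|<\phi\}$, and let $I$ be a segment in $\{|y|<r/2,\ |\arg y|<\phi'\}$, where $\phi'<\phi$. The mean value inequality on discs of radius $c|y|$ and Fubini's theorem give
\begin{equation}\label{trace}
 \int_I|g|^2\,|dy|\le C\int_{|y|<r,\ |\arg y|<\phi}|g|^2\,\frac{d\Re y\,d\Im y}{|y|}.
\end{equation}

Second, $u_d/y=-\int_0^1\sum_{j<d}\partial_ju_j(x,sy)\,ds$ and $\nabla\nabla_xu\in\cH^\infty$. Since $u$ is real, we get
\[
 |u_d|\le C|y|,\qquad|\Im u|+|\Im(u_d/y)|\le C(|\Im x|+|y|)
\]
in $\Sigma(r,\phi)$ for small $r$. Hence, if $\phi'<\phi$ and $r'$ is small, the backward characteristics from $\Sigma(r',\phi')$ stay in $\Sigma(r,\phi)$ down to $t=0$. The flow maps move points by a bounded distance, and they distort $\mathfrak m$ by a bounded factor. By Gronwall's lemma, for holomorphic $g$,
\begin{equation}\label{transport}
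 (\partial_t+u\cdot\nabla)g=Ag+H,\quad A\in\cH^\infty,\quad H,\,g(0)\in\cH^\varrho\quad\Longrightarrow\quad g\in\cH^\varrho .
\end{equation}

We now show that $u,\nabla u\in\cH^2$. Given a function on $\Sigma(r,\phi)$ and $a\in\R^{d-1}$, call its supremum over $|\Re x-a|<1$ its local supremum. We have $\omega(0),\partial_y\omega(0)\in\cH^2$. By the Sobolev inequality on rays, \eqref{trace}, and the mean value inequality in $x$, the local supremum of $\omega(0)$ is square integrable in $a$, for each $\phi<\theta$ and small $r$. By \eqref{vort}, $|\omega(t)|\le C|\omega(0)|$ along the characteristics, so the same is true for $\omega(t)$. The supremum of $|u(t)|$ over the real unit half-ball centered at $(a,0)$ is also square integrable in $a$, as $u(t)\in H^m$. We apply Proposition~\ref{P:velocity}, with the angle $\phi$, at the point $a=\Re x$. It bounds $|u|+|\nabla u|$ at $(x,y)$ by these two suprema. Hence $u,\nabla u\in\cH^2$.

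\subsection{Higher derivatives}
We prove by induction that $\partial_y^ku\in\cH^2$ for $k\le m$, and $\partial_y^ku\in\cH^\infty$ for $k\le m-1$. Suppose that this is known up to the order $k$, where $1\le k\le m-1$. By incompressibility, $\partial_y^{k+1}u$ is a linear combination of $\partial_y^k\omega$ and $\nabla_x\partial_y^ku$. By \eqref{vort}, $(\partial_t+u\cdot\nabla)\partial_y^k\omega$ is a sum of products of two derivatives of $u$, whose orders are positive and add up to $k+2$. All factors belong to $\cH^2\cap\cH^\infty$, except for $\partial_y^{k+1}u$, which is multiplied by a first derivative. So $g=\partial_y^k\omega$ satisfies the equation in \eqref{transport} with $H\in\cH^2\cap\cH^\infty$. Its initial value lies in $\cH^2$, and in $\cH^\infty$ if $k+1\le m-1$. This completes the induction.

Thus $\partial^\alpha u\in\cH^2$ for $|\alpha|\le m$. Given $\theta'<\theta$, choose $\phi\in(\theta',\theta)$ and the corresponding $r$. By Plancherel's theorem, the integral of $|g|^2$ over $|\Im x|<r$ controls $\int e^{r|\xi|}|\hat g|^2\,d\xi$. Choose $h$ so that $h\theta'\le r$ and $hD_{\theta'}\subset\{|y|<r/2\}$. Applying \eqref{trace} to the two segments of each dilated path, we obtain the bound for $|u(t,h\,\cdot)|^{\mathrm D}_{m,\theta'}$. \qed

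\section{Conclusions}
We have shown that the angle of the sector in which an Euler flow is analytic at the wall is carried unchanged by the boundary particles. The result is local, it holds for curved boundaries in any dimension, and it lasts as long as the flow is Lipschitz near the trajectory. Neither $\pi/4$ nor $\pi/2$ is a threshold. Complex singularities may approach the wall, no faster than \eqref{rad1}--\eqref{rad2} allow, but they cannot narrow the sector at its vertex.

The main tools were an elliptic estimate in a thin lens, which gives the analyticity of the velocity on the wall, and a Cauchy problem in the normal variable, which recovers the velocity in an arbitrary angle. Both are invariant under scaling, and this allowed us to iterate them along the trajectory.

One case is left open. For $d\ge3$, we need either the Lipschitz bound \eqref{lip} or a H\"older condition on the initial vorticity at the vertex. We do not know whether \eqref{bdd} alone suffices, as it does in the plane.

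\begin{thebibliography}{99}
\small
\bibitem{ADN} S.~Agmon, A.~Douglis, and L.~Nirenberg. Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions.~I. {\em Comm. Pure Appl. Math.}, 12:623--727, 1959.

\bibitem{AM} S.~Alinhac and G.~M\'etivier. Propagation de l'analyticit\'e locale pour les solutions de l'\'equation d'Euler. {\em Arch. Ration. Mech. Anal.}, 92:287--296, 1986.

\bibitem{Ang} S.~B. Angenent. Nonlinear analytic semiflows. {\em Proc. Roy. Soc. Edinburgh Sect.~A}, 115:91--107, 1990.

\bibitem{BB} C.~Bardos and S.~Benachour. Domaine d'analycit\'e des solutions de l'\'equation d'Euler dans un ouvert de $\R^n$. {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 4:647--687, 1977.

\bibitem{BBZ} C.~Bardos, S.~Benachour, and M.~Zerner. Analyticit\'e des solutions p\'eriodiques de l'\'equation d'Euler en deux dimensions. {\em C. R. Acad. Sci. Paris S\'er.~A}, 282:995--998, 1976.

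\bibitem{DL} R.~J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. {\em Invent. Math.}, 98:511--547, 1989.

\bibitem{DM} R.~J. DiPerna and A.~J. Majda. Oscillations and concentrations in weak solutions of the incompressible fluid equations. {\em Comm. Math. Phys.}, 108:667--689, 1987.

\bibitem{EPS} J.~Escher, J.~Pr\"uss, and G.~Simonett. A new approach to the regularity of solutions for parabolic equations. In {\em Evolution Equations}, Lecture Notes in Pure and Appl. Math.~234, pages 167--190. Dekker, 2003.

\bibitem{IKS} B.~Ingimarson, I.~Kukavica, and M.~Sammartino. Persistence of conormal analyticity for the Euler equations in the half-space. arXiv:2610.14408, 2026.

\bibitem{IL} T.~Iwaniec and A.~Lutoborski. Integral estimates for null Lagrangians. {\em Arch. Ration. Mech. Anal.}, 125:25--79, 1993.

\bibitem{KLS} I.~Kukavica, M.~C. Lombardo, and M.~Sammartino. On the local analyticity for the Euler equations. arXiv:2502.00427, 2025.

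\bibitem{KNVW} I.~Kukavica, T.~T. Nguyen, V.~Vicol, and F.~Wang. On the Euler+Prandtl expansion for the Navier--Stokes equations. {\em J. Math. Fluid Mech.}, 24: Paper No.~47, 2022.

\bibitem{KV} I.~Kukavica and V.~Vicol. On the analyticity and Gevrey-class regularity up to the boundary for the Euler equations. {\em Nonlinearity}, 24:765--796, 2011.

\bibitem{KVW} I.~Kukavica, V.~Vicol, and F.~Wang. The inviscid limit for the Navier--Stokes equations with data analytic only near the boundary. {\em Arch. Ration. Mech. Anal.}, 237:779--827, 2020.

\bibitem{LeB} D.~Le~Bail. Analyticit\'e locale pour les solutions de l'\'equation d'Euler. {\em Arch. Ration. Mech. Anal.}, 95:117--136, 1986.

\bibitem{Mor} C.~B. Morrey, Jr. On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations.~I,~II. {\em Amer. J. Math.}, 80:198--237, 1958.

\bibitem{SC} M.~Sammartino and R.~E. Caflisch. Zero viscosity limit for analytic solutions of the Navier--Stokes equation on a half-space.~I,~II. {\em Comm. Math. Phys.}, 192:433--491, 1998.

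\bibitem{Uch} K.~Uchikoshi. Singular Cauchy problems for perfect incompressible fluids. {\em J. Math. Sci. Univ. Tokyo}, 14:157--176, 2007.

\bibitem{Wal} W.~Walter. An elementary proof of the Cauchy--Kowalevsky theorem. {\em Amer. Math. Monthly}, 92:115--126, 1985.

\bibitem{Yud} V.~I. Yudovich. Non-stationary flows of an ideal incompressible fluid. {\em Zh. Vychisl. Mat. Mat. Fiz.}, 3:1032--1066, 1963.
\end{thebibliography}
\end{document}
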